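# Glassy Chimeras Are Hard for Adiabatic Quantum Annealing: Stretched-Exponential Gaps in Typical Benchmark Instances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random Ising spin glasses on the Chimera graph are a standard benchmark for quantum annealing machines. Katzgraber, Hamze, and Andrist found numerically that they order only at zero temperature, and argued that they could therefore be blind to quantum speedup. Here we prove an obstruction that does not depend on the thermal phase diagram. For Gaussian couplings on $N$ qubits, with probability tending to one, the parity-preserving annealing gap falls below $\exp(-cN^{1/25})$ at a weak transverse field. On an inverse-polynomial fraction of instances it falls below $\exp(-c\sqrt N\log N)$, so its inverse exceeds every power of the cost of an exact classical solution. Analogous bounds hold on hypercubic lattices of every dimension $d\ge2$. These include the square lattice, where the classical problem is polynomial, and the cubic lattice, which was proposed as a better benchmark.

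## I. Introduction

Quantum annealers search for the minimum of an Ising cost function by slowly removing a transverse field [1]. The time needed for adiabatic evolution is governed by the smallest energy gap along the way [2]. How this gap scales on typical inputs is therefore a basic question about any benchmark.

Early tests on Chimera spin glasses found no speedup [3]. Katzgraber, Hamze, and Andrist [4] offered an explanation. Their simulations gave a critical temperature $T_c=0$, which suggested a simple landscape with little for tunneling to exploit. They recommended other problems, including three-dimensional spin glasses. Later simulations also found $T_c=0$ for newer hardware graphs [5]. These studies concern thermal equilibrium and leave the quantum gap undetermined.

For the square lattice, Bernaschi *et al.* [6] found numerically that the parity-preserving gap at the quantum critical point closes only algebraically (see also Ref. [7]). They left open the passage from the critical point to zero field. Avoided crossings in that region were anticipated by Santoro *et al.* [8] and studied perturbatively for other problems [9–11], although their relevance to typical instances was disputed [12]. The closest result is due to Knysh [13], who derived stretched-exponential bottlenecks in the mean-field, two-pattern Hopfield model. Such crossings have also been proved for specially constructed instances [14]. We know of no published proof for typical instances of a frustrated short-range spin glass.

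In this work we give such a proof. We construct pairs of equally distributed instances that have almost the same quantum bond expectations at one weak field, but classical ground states that differ by large droplets. In at least one member of each pair, a large rearrangement must then occur during the anneal. We show that this forces a tiny gap.

Our results concern the spectrum of an ideal annealer. They neither assume nor prove $T_c=0$.

Section II defines the model and states the results. Sections III and IV contain the quantum and classical estimates, which are combined in Sec. V. Section VI discusses benchmarks and is followed by conclusions.

## II. Model, Observables, and Main Results

The graph consists of $L^d$ cells with free boundaries. For Chimera, $d=2$, each cell is a $K_{4,4}$, adjacent cells are joined by four edges, and $N=8L^2$. For the hypercubic lattice, $d\ge2$ and each cell is one spin. For $z\in\{\pm1\}^N$ and an edge $e=\{i,j\}$, we call $z_e=z_iz_j$ a *bond*. We study

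$$
\mathcal H_J(z)=-\sum_eJ_ez_e,\qquad H_J(\Gamma)=\mathcal H_J-\Gamma\sum_iX_i, \tag{1}
$$

where the $J_e$ are independent standard Gaussians and $X_i$ flips spin $i$. Annealing takes place in the even sector $\prod_iX_i=1$, which contains the ground state. Let $E(J,\Gamma)$ be the ground-state energy and $\Delta(\Gamma)$ the gap *within this sector*.

Throughout, $N$ is large, and $c,C>0$ are constants that depend only on the lattice type.

**Theorem 1.** With probability at least $1-CN^{-1/30}$,

$$
\min_{0\le\Gamma\le N^{-1/6}}\Delta(\Gamma)\le\exp\!\big(-cN^{2/(25d)}\big). \tag{2}
$$

**Theorem 2.** With probability at least $cN^{-21}$,

$$
\min_{\Gamma>0}\Delta(\Gamma)\le\exp\!\big(-cN^{1/d}\log N\big). \tag{3}
$$

We discard the null event on which a nontrivial signed sum of couplings vanishes. The classical ground state $\sigma$ is then unique up to a global flip, and minimizers with prescribed spins are unique.

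Distances between cells use the maximum norm. A *shell* consists of the cells at a fixed distance from a cube. Cubes and shells are intersected with the lattice, and an edge is *in* a set if both its ends are. Every shell used below has diameter less than $L/2$, so it is connected and separates its inside from its outside. This gives the following fact.

**(S)** Two configurations with the same bonds in a shell agree there after a global flip, and can be cut and pasted along it. If both are optimal outside the shell for the same couplings, their bonds outside also agree.

Set

$$
\Gamma_*=N^{-1/6},\quad s=\lceil N^{2/(25d)}\rceil,\quad v=s^d\asymp N^{2/25},\quad \eta=N^{-9/20}. \tag{4}
$$

For a cube $B$ of radius $2s$, let $n_B(z)$ count the edges in $B$ with $z_e\ne\sigma_e$. Brackets denote expectations in the quantum ground state at $\Gamma_*$. Define

$$
\mathcal F=\{J:\ \langle n_B\rangle\le s/10\ \text{ for every }B\}. \tag{5}
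$$

We show that the absence of a tiny gap implies $\mathcal F$, and that $\mathcal F$ is unlikely.

## III. Results within the Quantum Sector

### A. Without a tiny gap, the ground state stays close to $\sigma$

Let $\hat B$ be the cube of radius $3s$ concentric with $B$. Put $\varepsilon=C_0\Gamma_*v$, with $C_0$ a large constant. A configuration is *soft* for $B$ if it equals $\sigma$ outside $\hat B$ and its energy exceeds that of $\sigma$ by at most $\varepsilon$. The next estimate is a several-level version of the isolation lemma [15].

**Lemma 1.** With probability at least $1-C/N$, every $B$ has at most $2^{299}$ soft configurations.

*Proof.* Let $k=300$. An affine space of dimension $k-1$ contains at most $2^{k-1}$ sign vectors. If the bound fails for $B$, there are therefore a set $I$ of $k$ edges meeting $\hat B$ and soft configurations whose bond patterns $u_0,\dots,u_k$ on $I$ are affinely independent.

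The least energy with pattern $u$ on $I$ is $A(u)-J_I\cdot u$, where $A(u)$ does not depend on $J_I$. Hence

$$
|J_I\cdot(u_j-u_0)-A(u_j)+A(u_0)|\le\varepsilon,\qquad j=1,\dots,k.
$$

The vectors $u_j-u_0$ form a nonsingular integer matrix, so $J_I$ is confined to a set of volume at most $(2\varepsilon)^k$. Summing over $I$ and the patterns gives probability at most $C(\varepsilon v)^k$. Since $\varepsilon v\le CN^{-1/150}$, this is at most $CN^{-2}$. Now sum over $B$. ∎

**Proposition 1.** On the event of Lemma 1, either Eq. (2) holds or $J\in\mathcal F$.

*Proof.* For each $B$, choose integers $0\le l_B<t_B\le s/2^{d+3}$ with $t_B-l_B\ge cs$, such that no soft configuration has $l_B<n_B\le t_B$. Let

$$
\Omega=\{z:n_B(z)\le t_B\text{ for all }B\}.
$$

For $\Gamma\le\Gamma_*$, restrict $H$ to $\Omega$. Let $E_\Omega$ be its lowest eigenvalue and $\phi$ a corresponding nonnegative, even unit eigenvector.

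*Energy barrier.* Fix $B$. The edges in $\hat B$ are covered by $2^d$ cubes of radius $2s$. Thus every $z\in\Omega$ has the same bonds as $\sigma$ in one of the $s$ shells of $\hat B\setminus B$. Take the innermost such shell, and let $\pi z$ be obtained by resetting its inside to the matching sign of $\sigma$. This only removes deviating bonds, so $\pi z\in\Omega$.

The energy saved is the excitation energy of the configuration that equals $\pm z$ inside the shell and $\sigma$ elsewhere. That configuration has the same $n_B$ as $z$. The saving therefore exceeds $\varepsilon$ whenever $n_B(z)>l_B$.

Let $u\ge0$ be supported on $\Omega\cap\{n_B>l_B\}$, and define

$$
\tilde u(y)=\Big[\sum_{z:\pi z=y}u(z)^2\Big]^{1/2}.
$$

Then $\|\tilde u\|=\|u\|$. For $i\notin\hat B$, the map $\pi$ commutes with flipping $i$, so Cauchy–Schwarz gives $(u,X_iu)\le(\tilde u,X_i\tilde u)$. Each of the $O(v)$ remaining transverse terms changes the comparison by at most $\Gamma\|u\|^2$. Since $\tilde u$ is supported in $\Omega$,

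$$
(u,(H-E_\Omega)u)\ge(\varepsilon-C\Gamma v)\|u\|^2. \tag{6}
$$

*Decay under the barrier.* We use Agmon's method of exponential weights [16]. Let $f=e^{(n_B-l_B)_+}-1$, and write $z^i$ for $z$ with spin $i$ flipped. The eigenvalue equation gives

$$
(f\phi,(H-E_\Omega)f\phi)=\frac\Gamma2\sum_{i,z}\phi(z)\phi(z^i)[f(z)-f(z^i)]^2 .
$$

Only spins in $B$ contribute, and one flip changes $f+1$ by a bounded factor. The right side is thus at most $C\Gamma v(\|f\phi\|^2+1)$. For large $C_0$, Eq. (6) yields $\|f\phi\|\le1$.

Summing over $B$, the configurations within one flip of the complement of $\Omega$ carry weight at most $CNe^{-cs}$. Consequently, with a smaller $c$,

$$
\|(H-E_\Omega)\phi\|\le\rho:=e^{-cs}. \tag{7}
$$

*Continuity.* Suppose that $\Delta>\sqrt\rho$ throughout $[0,\Gamma_*]$. By Eq. (7), $E_\Omega$ is within $\rho$ of an even eigenvalue, so $E_\Omega-E$ never lies in $(\rho,\sqrt\rho-\rho)$. This difference is continuous and vanishes at $\Gamma=0$. It therefore stays at most $\rho$.

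The squared overlap of $\phi$ with the ground state is then at least $1-\sqrt\rho$, so the ground state has weight at most $\sqrt\rho$ outside $\Omega$. Hence $\langle n_B\rangle\le t_B+Cv\sqrt\rho\le s/10$. ∎

### B. Twin instances

Divide the lattice into cubic *tiles* of side $w$, ignoring a leftover margin. The even constant $w$ is fixed in Lemma 2. A *port* is a tile spin incident to an edge leaving the tile. Let $\Lambda$ be the tile without its outermost layer of cells, and call the edges meeting $\Lambda$ *core edges*. At the center of the tile, fix two adjacent edges $e_a=\{i_0,i_a\}$ and $e_b=\{i_0,i_b\}$.

A *split* is a connected subset $P$ of the tile with connected complement, such that $i_b\in P$ and $i_0,i_a\notin P$. Edges between the two parts are *crossing*. For a tile configuration $\xi$, write $\xi^P$ for $\xi$ flipped on $P$. Put $K_e=\xi_eJ_e$, $a=K_{e_a}$, and $b=K_{e_b}$.

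Let $n_0$ bound the number of edges meeting a tile, and let $M\ge1$ be a constant fixed in Lemma 3. Set $M_1=n_0(M+2)$ and $M_2=n_0M_1+1$. A tile is a *gadget of type* $(\xi,P)$ if the following hold.

1. It is *good*, meaning that $|J_e|\le M$ on all edges leaving it.
2. Inside it, $|K_e|\le M_1$ on crossing edges and $K_e\in[M_2,M_2+1]$ on the others.
3. The core values $K_e$ lie in a fixed compact box $U_P$ with nonempty interior.

We choose $U_P$ compatible with condition 2, with its crossing coordinates in $[1/2,1]$. We also require that no nontrivial combination of its coordinates with coefficients $0,\pm1$ vanishes on it. A small box around a generic point has this property. The couplings determine the type up to $\xi\to-\xi$.

Call the four states $\pm\xi,\pm\xi^P$ *aligned*, and label them by $\tau=\xi_{e_b}z_{e_b}$. Any other tile state violates a noncrossing edge. Gadgets are therefore rigid:

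**(R)** Replacing a nonaligned tile state by $\xi$ lowers the classical energy by at least $2M_2-2n_0M_1=2$, whatever the outside spins are.

Among aligned states, $b$ couples to $\tau$, while $a$ only shifts the classical energy. Quantum fluctuations allow $a$ to compensate for a change in $b$.

**Lemma 2.** For large enough $w$, a gadget has a smooth function $b_{\rm eff}$ of its core couplings with

$$
\partial_bb_{\rm eff}=1+O(\Gamma_*^2),\qquad c\Gamma_*^2\le\partial_ab_{\rm eff}\le C\Gamma_*^2. \tag{8}
$$

If $J'$ is obtained by changing $(a,b)$ within $U_P$ at fixed $b_{\rm eff}$, then

$$
E(J',\Gamma_*)-E(J,\Gamma_*)=\kappa+O(N^{-4}). \tag{9}
$$

Here $\kappa$ depends only on the old and new core couplings, and the error is uniform.

*Proof.* We use a local Schrieffer–Wolff transformation [17] at $\Gamma=\Gamma_*$. Construct an anti-Hermitian $S=\sum_{k=1}^{23}\Gamma^kS_k$, order by order, so that

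$$
e^S\Big(\mathcal H_J-\Gamma\sum_{i\in\Lambda}X_i\Big)e^{-S}
$$

is diagonal through order 23. A term to be removed has the form $X_AF$, where $X_A$ flips a nonempty set $A\subset\Lambda$ and $F$ is diagonal. It is canceled by including in $S_k$, with the appropriate sign, the term

$$
X_A\,\frac{F}{2\sum_{e\in\partial A}J_ez_e}.
$$

Condition 3 bounds the denominator away from zero.

Operators with disjoint supports commute. Every term generated through order 23 therefore has support of diameter at most a constant $r_0$, independent of $w$. It depends smoothly on the core couplings in that support alone and commutes with the global flip. The same holds for the terms obtained by conjugating $X_i$ with $i\notin\Lambda$. Fix an even $w\ge20r_0$.

Let $I$ be the $r_0$-neighborhood of $e_a\cup e_b$. We obtain, in operator norm,

$$
e^SHe^{-S}=\tilde H+O(\Gamma^{24}),\qquad \tilde H=G_{a,b}(z_I)+H_{\rm rest}.
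$$

The diagonal function $G$ collects all terms that depend on $a$ or $b$. The operator $H_{\rm rest}$ is independent of $a,b$ and conserves $z_I$, because its off-diagonal terms stay within distance $r_0$ of the complement of $\Lambda$.

Let $H^0$ be $H$ with the field switched off on the tile. Then $\|\tilde H-H^0\|=O(\Gamma)$. By (R), nonaligned sectors of $H^0$ lie at least 2 above its minimum. The lowest sector of $\tilde H$ thus has $z_I$ equal to the restriction of an aligned state.

On these sectors, write $G=G_0-\tau b_{\rm eff}$. At fixed $b_{\rm eff}$, the ground-state energy of $\tilde H$ changes only through $G_0$. Since $\Gamma_*^{24}=N^{-4}$, Eq. (9) follows.

The first-order diagonal term vanishes. The second-order one is $-\Gamma^2\sum_{i\in\Lambda}1/(2h_i)$, where $h_i(z)=\sum_{e\ni i}J_ez_e$. On aligned states, $h_i=p_i+\tau r_i$, with $p_i$ and $r_i$ the sums of $K_e$ over noncrossing and crossing edges at $i$. Hence

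$$
\partial_ab_{\rm eff}=\frac{\Gamma^2}{4}\sum_{i\in e_a}\Big[\frac1{(p_i-r_i)^2}-\frac1{(p_i+r_i)^2}\Big]+O(\Gamma^3). \tag{10}
$$

At both ends of $e_a$ we have $p_i\ge M_2>r_i\ge0$, and $r_{i_0}\ge1/2$. Together with the zeroth-order term $b$, this gives Eq. (8). ∎

Define the *twin* $J'$ of $J$ at a tile as follows. If the tile is a gadget, redraw $(a,b)$ from its conditional law given the type, $b_{\rm eff}$, and all other couplings. Otherwise set $J'=J$. The two instances are conditionally independent and identically distributed.

By Eq. (8), level curves of $b_{\rm eff}$ have negative slope of order $\Gamma_*^2$. If $b$ is in the middle third of its range, its level curve spans the whole range of $a$, and the conditional density of $a'$ is bounded below. Thus, given the type and the other couplings,

$$
|b-b'|\le C\Gamma_*^2,\qquad \mathbb P(b-b'\ge c\Gamma_*^2)\ge c. \tag{11}
$$

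## IV. Results within the Classical Sector

For a tile $x$, let $V_x$ consist of $x$ and the $s$ shells around it. The last shell is the *collar*. We call $x$ *sensitive* if it is good and reversing the sign of some coupling in it changes a ground-state bond in its collar.

Gauge symmetry forces sensitive tiles to exist. This is closely related to Chatterjee's bounds on critical droplets and boundary influence [18].

**Lemma 3.** Let $R$ be a cube of side $20s$ in the tiled region. There are measure-preserving maps $\Phi_e$, indexed by its edges, such that with probability at least $1-e^{-cs}$ some $e$ has both of the following properties:

- It lies in a tile that is sensitive for $\Phi_eJ$.
- The instances $J$ and $\Phi_eJ$ have the same couplings and ground-state bonds outside $R$.

*Proof.* Consider the dual boxes of side $w$ whose corners are tile centers. Call one bad if it meets a tile that is not good. Badness has a finite range of dependence, and its probability tends to zero as $M\to\infty$.

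Start with the dual boxes meeting the central cube of radius $3s$. Add all bad boxes joined to them by face-adjacent chains of bad boxes, and call the union $U$. For a large fixed $M$, path counting shows that $U$ stays within radius $6s$ except with probability $e^{-cs}$. The faces of dual boxes bisect tiles, so every edge leaving $U$ lies in a tile. That tile meets a dual box that is not bad, and is therefore good.

Reverse the couplings leaving $U$ one at a time, in a fixed order. The final ground state is $\sigma$ flipped on $U$. If no step changed a bond in the collar of its own tile, then by (S) no step would change the product of a central spin and a corner spin of $R$. This is a contradiction, so there is a first step that changes a collar bond. All earlier changes are confined to $R$.

Let $\Phi_e$ perform the reversals preceding $e$. Let it be the identity if $e$ does not leave $U$ or if $U$ is too large. The reversed set depends only on the absolute values of the couplings, so $\Phi_e$ preserves their law. ∎

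Let $J'$ be the twin of $J$ at $x$. A *local improvement* is a configuration that equals $\sigma$ on and outside the collar and has lower $J'$-energy than $\sigma$. We call the pair *nonlocal* if the ground state changes although no local improvement exists.

The next lemma converts sensitivity into nonlocality by modifying finitely many couplings. Locking spins with strong couplings in this way goes back to Newman and Stein [19].

**Lemma 4.** There is an event $\mathcal I_x$ of probability at least $1-C\Gamma_*^2v$ with the following property. Suppose $J\in\mathcal I_x$ and $x$ is sensitive. Form $\tilde J$ by redrawing all couplings in $x$ independently, and let $\tilde J'$ be its twin at $x$. With conditional probability at least $c\Gamma_*^2$, this pair is nonlocal, and $\tilde J$ has the same ground-state bonds as $J$ on and outside the collar.

*Proof.* For a tile state $\xi$, let $y(\xi)$ be its optimal completion outside the tile. The outside part depends only on the port spins and not on the couplings in the tile.

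Let $\mathcal I_x$ be the event that, for every $\xi$, each completion differing from $y(\xi)$ in a collar bond costs more than $\delta=C_1\Gamma_*^2$ extra. Given the other couplings, the least cost of reversing bond $f$ has the form $2|J_f-\theta|$. Hence $\mathbb P(\mathcal I_x^c)\le C\delta v$.

*Choice of type.* We use the $st$-numbering theorem [20]: for any edge $\{p,q\}$ of a 2-connected graph, the vertices can be ordered from $p$ to $q$ so that every initial and final segment is connected. The tile remains 2-connected after $e_a$ is contracted. Order it from $i_b$ to the contracted vertex. The proper initial segments are splits, and flipping two consecutive ones flips a single spin. Flips of splits therefore connect any two port patterns.

By sensitivity, some port pattern has an optimal completion whose collar bonds differ from those of $\sigma$. Move to it from $\sigma|_x$ by flips of splits, and stop at the first step $\xi\to\xi^P$ that changes the collar bonds. Put $y=y(\xi)$ and $y'=y(\xi^P)$. By (S), $y$ has the bonds of $\sigma$ on and outside the collar.

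Both $P$ and its complement contain ports, since otherwise this step would preserve the port pattern up to sign. The outer layer of the tile is connected and contains all ports. It thus contains a crossing edge $e_*$, which is not a core edge.

*Tuning.* By Eq. (11), the following hold together with probability at least $c$: the redrawn couplings other than $K_{e_*}$ meet the conditions for type $(\xi,P)$, their crossing values have modulus at most 1, and $b-b'\ge c\Gamma_*^2$. The twin draw uses only core couplings, so it can be made before $K_{e_*}$ is drawn. Now

$$
\mathcal H_{\tilde J}(y')-\mathcal H_{\tilde J}(y)=2(b+K_{e_*}-\theta), \tag{12}
$$

where $\theta$ is independent of $a,b,K_{e_*}$. Changing the port spins changes the optimal exterior energy by at most $2n_0M$, so $|\theta|\le n_0(M+1)$.

With probability at least $c\Gamma_*^2$, we have $b'<\theta-K_{e_*}<b$. Then $|K_{e_*}|\le M_1$, and the tile is a gadget. By (R), the ground states of $\tilde J$ and $\tilde J'$ are $y$ and $y'$. For $\tilde J'$, the state $y$ lies at most $2(b-b')<\delta$ above $y'$, provided $C_1$ is large.

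By (R), a local improvement could be taken aligned. It would have $\tau=-1$, since $y$ is optimal for $\tau=+1$. Up to a global flip, it would then be a completion of $\xi^P$ with collar bonds different from those of $y'$. On $\mathcal I_x$ this costs more than $\delta$, a contradiction. ∎

These lemmas show that nonlocal pairs occur on average. To obtain a statement about typical instances, we introduce a local observable. For a gadget, let $\tau$ be the label of $\sigma$ and put

$$
q_x(J,J')=\tau\,\mathrm{sgn}(b-b')\,\mathbf 1[\text{no local improvement}]. \tag{13}
$$

Put $q_x=0$ for other tiles. Let $\bar q_x(J)=\mathbb E[q_x\mid J]$, and let $Q(J)$ be the average of $\bar q_x$ over all tiles. We need two properties.

First, $\bar q_x$ depends only on the couplings and ground-state bonds in $V_x$. Changing these data within a cube of side $O(s)$ therefore changes $Q$ by at most $Cv/N=o(\eta)$.

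Second, on aligned states, $\mathcal H_{J'}(z)-\mathcal H_J(z)=\text{const}+(b-b')\tau(z)$. Together with (R), this gives

$$
\sigma\text{ is not optimal for }J'\quad\Longrightarrow\quad\tau\,\mathrm{sgn}(b-b')=1. \tag{14}
$$

**Proposition 2.** $\mathbb P(Q\le\eta)\le CN^{-1/30}$.

*Proof.* Let $\chi$ equal 1 below $2\eta$, equal 0 above $3\eta$, and be linear between. Consider $\mathbb E[\chi(Q(J))q_x]$.

If the twins have the same ground state, $q_x$ is antisymmetric under their exchange, and $|Q(J)-Q(J')|\le Cv/N$. By exchangeability, this case contributes at most $Cv/(\eta N)$ in absolute value. If the ground states differ, Eq. (14) shows that $q_x$ is the indicator of nonlocality. Therefore

$$
\mathbb E[\chi(Q)\bar q_x]\ge\mathbb P(Q\le2\eta,\ \text{nonlocal at }x)-\frac{Cv}{\eta N}.
$$

The redrawn instance in Lemma 4 is again Gaussian. When that construction succeeds, it changes $Q$ by $o(\eta)$. The probability on the right is thus at least

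$$
c\Gamma_*^2\big[\mathbb P(Q\le3\eta/2,\ x\text{ sensitive})-C\Gamma_*^2v\big].
$$

The successful map in Lemma 3 also changes $Q$ by $o(\eta)$. Since a tile has boundedly many edges, each cube $R$ satisfies

$$
\mathbb P(Q\le\eta)-e^{-cs}\le C\sum_{x\subset R}\mathbb P(Q\le3\eta/2,\ x\text{ sensitive}).
$$

Sum over order $N/v$ disjoint cubes and use $\chi(Q)Q\le3\eta$. This gives

$$
\mathbb P(Q\le\eta)\le\frac{Cv}{\Gamma_*^2}\Big(\eta+\frac v{\eta N}\Big)+C\Gamma_*^2v^2+e^{-cs}.
$$

By Eq. (4), the right side is $O(N^{-11/300})$, which is $O(N^{-1/30})$. ∎

## V. Results for the Minimum Gap

### A. Typical instances

*Proof of Theorem 1.* By Proposition 1, it suffices to show that $\mathbb P(\mathcal F)\le CN^{-1/30}$.

Partition the tiles periodically into $O(v)$ classes of $O(N/v)$ tiles each, so that the sets $V_x$ within a class are disjoint. If $Q>\eta$, some class $\mathcal X$ satisfies

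$$
\sum_{x\in\mathcal X}\bar q_x\ge c\eta N/v. \tag{15}
$$

Fix a class, and let $\mathcal A$ be the intersection of $\mathcal F$ with this event. Form $J'$ by making the twin draw independently at every tile of $\mathcal X$. Conditional independence and Jensen's inequality give

$$
\mathbb P(J\in\mathcal A,\ J'\in\mathcal A)\ge\mathbb P(\mathcal A)^2. \tag{16}
$$

We show that the left side is $O(1/N)$.

*The twins have similar quantum bonds.* Let $f$ be an edge in one of the shells around a tile of $\mathcal X$. It meets no tile of $\mathcal X$. Let $g_1(t)$ and $g_2(t)$ be minus the ground-state energies of the two instances at $\Gamma_*$, with $J_f$ replaced by $t$. Both functions are convex and 1-Lipschitz. Their derivatives at $J_f$ are $\langle z_f\rangle_J$ and $\langle z_f\rangle_{J'}$.

By repeated use of Eq. (9), $g_1-g_2$ is constant up to $O(N^{-3})$. With $h=N^{-2}$, convexity gives

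$$
|\langle z_f\rangle_J-\langle z_f\rangle_{J'}|\le\frac{g_1(J_f+h)+g_1(J_f-h)-2g_1(J_f)}h+\frac CN.
$$

The quotient is nonnegative, and its Lebesgue integral over $J_f$ is at most $2h$. By Markov's inequality and a union bound, all these differences are at most 1 except with probability $C/N$.

Suppose this holds and that both instances lie in $\mathcal F$. Every shell edge with $\sigma_f\ne\sigma'_f$ satisfies

$$
|\langle z_f\rangle_J-\sigma_f|+|\langle z_f\rangle_{J'}-\sigma'_f|\ge1.
$$

Each $V_x$ lies in a cube of radius $2s$, so Eq. (5) allows at most $2s/5$ such edges in it. Thus every $x\in\mathcal X$ has a shell in which $\sigma$ and $\sigma'$ have the same bonds.

*An antisymmetric sum.* For gadgets, define

$$
T_x=\tfrac12(\tau+\tau')\,\mathrm{sgn}(b-b'),
$$

where $\tau'$ is the label of $\sigma'$. Put $T_x=0$ otherwise. We claim that $T_x\ge q_x(J,J')$, where $q_x$ is evaluated with only tile $x$ changed.

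If $\tau'\ne\tau$, paste $\sigma'$ into $\sigma$ inside the common shell. No other tile of $\mathcal X$ lies there, so the optimality of $\sigma'$ makes this a local improvement. Both sides then vanish. If $\tau'=\tau$, the two sides agree unless a local improvement exists. In that case $q_x=0$, while $T_x=1$ by Eq. (14).

Exchanging the instances also gives $-T_x\ge q_x(J',J)$. Hence

$$
\sum_{x\in\mathcal X}q_x(J,J')+\sum_{x\in\mathcal X}q_x(J',J)\le0. \tag{17}
$$

Given $J\in\mathcal A$, the terms of the first sum are independent and bounded by 1. By Eq. (15) and Hoeffding's inequality, that sum is positive except with probability

$$
\exp(-c\eta^2N/v)\le\exp(-cN^{1/50}).
$$

The same holds for the second sum given $J'\in\mathcal A$. Outside these exceptional events, Eq. (17) is contradicted.

Equation (16) now gives $\mathbb P(\mathcal A)\le CN^{-1/2}$. Summing over classes and using Proposition 2,

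$$
\mathbb P(\mathcal F)\le CN^{-1/30}+CvN^{-1/2}\le CN^{-1/30}.\qquad∎
$$

### B. Instances with a system-size crossing

*Proof of Theorem 2.* In this proof take $s=\lfloor L/30\rfloor$, $\delta=N^{-3}$, and $\Gamma_1=N^{-10}$. Lemma 3 and the choice of type in Lemma 4 apply unchanged at this scale. In particular, some fixed tile is sensitive with probability at least $c/N$.

By the isolation estimate in Lemma 4, every nonoptimal completion of every state of this tile costs more than $\delta$, except with probability $CN\delta$. Both properties therefore hold with probability at least $c/N$.

Construct $\xi,P,y,y'$ and $e_*$ as in Lemma 4. By (S), $y$ and $y'$ differ in a bond in every shell. So $y'$ has Hamming distance at least $s$ from both $y$ and $-y$. Redraw the couplings in the tile, and set

$$
u=\mathcal H(y')-\mathcal H(y),\qquad \Theta(y)=\sum_i\frac1{2h_i(y)}.
$$

With probability at least $c$, the couplings other than $K_{e_*}$ meet the gadget conditions, with crossing values of modulus at most 1. If $|u|\le\Gamma_1^2$, the tile is then a gadget, and every configuration other than $\pm y,\pm y'$ lies at least $\delta/2$ above both pairs.

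By Eq. (12), $u$ is independent of $a$ and has slope 2 in $K_{e_*}$. The calculation in Eq. (10) shows that $\partial_a[\Theta(y')-\Theta(y)]\le-c$. At $u=0$, we therefore have $|\Theta(y')-\Theta(y)|\ge c$ for a positive fraction of the values of $a$. Changing $K_{e_*}$ by $O(\Gamma_1^2)$ changes this difference by $O(\Gamma_1^2/\delta^2)=o(1)$. So, with conditional probability at least $c\Gamma_1^2$, the number $u$ lies strictly between $0$ and $\Gamma_1^2[\Theta(y')-\Theta(y)]/2$, and $|u|\le\Gamma_1^2$. The redrawn instance is Gaussian, and the total probability is at least $cN^{-21}$.

Restrict $H$ to the Hamming ball of radius $r=\lfloor s/2\rfloor-1$ around $y$. For $\Gamma\le\Gamma_1$, the perturbation has norm at most $\Gamma N\ll\delta$. Nondegenerate perturbation theory gives the lowest energy

$$
E_y(\Gamma)=\mathcal H(y)-\Gamma^2\Theta(y)+O(\Gamma^3N^3/\delta^2),
$$

and likewise for $y'$. The error is $O(\Gamma_1^2/N)$. Thus $E_{y'}-E_y$ changes sign in $(0,\Gamma_1)$ and vanishes at some field.

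In the Neumann series for either restricted eigenvector, the surface of the ball is first reached at order $r$. Its norm there is at most $(C\Gamma_1N/\delta)^r\le e^{-cL\log N}$. After symmetrizing under the global flip, we obtain two orthonormal even vectors with the same energy and with residuals at most $e^{-cL\log N}$.

The operator $H$ therefore has two even eigenvalues within $Ce^{-cL\log N}$ of this energy. Its third even eigenvalue is higher by at least $\delta/2-\Gamma_1N$. The two eigenvalues are thus the lowest, and Eq. (3) follows. ∎

## VI. Discussion

Take the inverse minimum gap as the adiabatic time scale. The usual sufficient conditions for adiabaticity involve higher powers of it [2]. The theorems then bear on three of the benchmarks discussed in Ref. [4].

*Chimera graphs.* The adiabatic time scale is superpolynomial at every fixed quantile of the instance distribution. A transfer matrix solves every instance in time $e^{O(\sqrt N)}$, and on the instances of Theorem 2 the adiabatic time scale exceeds every power of this. The typical exponent $1/25$ is below $1/2$, so Theorem 1 does not exclude an advantage over the transfer matrix at the median.

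*Square lattices.* Zero-field planar ground states can be found in polynomial time [21]. Theorem 1 therefore makes the adiabatic time scale superpolynomially larger than the classical cost on almost all instances. This is compatible with an algebraic gap at the critical point [6], because our crossings occur at fields that tend to zero.

*Cubic lattices.* The three-dimensional model also has stretched-exponential bottlenecks. Moving to a model with a finite-temperature transition does not remove them. This statement concerns the native lattice, and we have not treated its minor embeddings.

The proofs use continuous couplings and do not cover bimodal disorder. They do not bound the time to solution of diabatic or dissipative protocols. The constants are very small, so the results determine asymptotic behavior without predicting the size at which it becomes visible.

## VII. Conclusions

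The suggestion that glassy Chimeras could be blind to quantum speedup rested on their thermal phase diagram. We have proved a direct quantum obstruction: almost every large Gaussian instance has a stretched-exponentially small gap in the sector where annealing takes place. The same holds on hypercubic lattices of every dimension $d\ge2$, whatever their critical temperature. Whether the typical Chimera gap is as small as $\exp(-c\sqrt N)$ remains open.
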